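# Tamed Euler schemes for Lévy-driven McKean–Vlasov equations: a proof without moment bounds for the scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neelima, Biswas, Kumar, dos Reis and Reisinger showed that tamed Euler schemes for Lévy-driven particle systems with superlinear coefficients converge with mean-square order arbitrarily close to 1/2. Most of their proof is spent on high moments of the scheme. We give a short proof that uses the scheme only in $L^2$. It needs no coercivity of the tamed coefficients and no martingale inequality beyond the Itô isometry. It also gives a better rate.

## 1. The theorem

We use the setting of [1]. A filtered probability space satisfying the usual conditions carries Wiener processes $w^i$ and compensated Poisson random measures $\tilde n^i$, $1\le i\le N$, with a $\sigma$-finite intensity $\nu$. The coefficients $b,\sigma,\gamma$ and their tamed versions $b^n,\sigma^n,\gamma^n$ may be random. They are predictable in $(\omega,t)$ and jointly measurable.

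Write $g=(\sigma,\gamma)$ and $a=(b,g)$, and likewise $g^n$ and $a^n$, with the Hilbert norms
$$|g|^2=|\sigma|^2+\int|\gamma|^2\,d\nu,\qquad |a|^2=|b|^2+|g|^2 .$$
Abbreviate $\int\sigma\,dw^i+\iint\gamma\,d\tilde n^i$ to $\int g\,d\zeta^i$. The Itô isometry then reads $\mathbb E|\int g\,d\zeta^i|^2=\mathbb E\int|g|^2ds$. Let $W$ be the quadratic Wasserstein distance, and put $|\mu|=W(\mu,\delta_0)$.

Let $h=1/n$, $t_k=\min(kh,T)$ and $\kappa=\kappa(s)=\lfloor ns\rfloor/n$. The particle system and the scheme on $[0,T]$ are
$$X^i_t=x^i_0+\int_0^tb_s(X^i_s,\mu_s)\,ds+\int_0^tg_s(X^i_{s-},\mu_{s-})\,d\zeta^i_s,\qquad \mu_s=\frac1N\sum_j\delta_{X^j_s},$$
$$Y^i_t=x^i_0+\int_0^tb^n_\kappa(Y^i_\kappa,\pi_\kappa)\,ds+\int_0^tg^n_\kappa(Y^i_\kappa,\pi_\kappa)\,d\zeta^i_s,\qquad \pi_s=\frac1N\sum_j\delta_{Y^j_s}.$$
Existence and uniqueness of $X$ are classical [7]. We use only that $X$ is a càdlàg adapted solution. The *taming defect* is
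$$D^i_s=(a_\kappa-a^n_\kappa)(Y^i_\kappa,\pi_\kappa),\qquad \Delta=\max_i\mathbb E\int_0^T|D^i_s|^2ds .$$

The following hypotheses keep their numbers from [1]. Here $L,\chi>0$ and $\eta>1$, and the inequalities hold almost surely for all arguments.

- **(A1)** The $x_0^i$ are $\mathscr F_0$-measurable copies of a variable $x_0\in L^{p_0}$.
- **(A5)** $\Gamma_t(x,\mu)\le L(M_t+|x|^{p_0}+|\mu|^{p_0})$, where $M_t\ge0$, $\sup_t\mathbb EM_t<\infty$, and
$$\Gamma=2|x|^{p_0-2}x\cdot b+(p_0-1)|x|^{p_0-2}|\sigma|^2+2(p_0-1)\int|\gamma|^2\int_0^1(1-\theta)|x+\theta\gamma|^{p_0-2}d\theta\,d\nu .$$
- **(A6)** $2(x-y)\cdot(b_t(x,\mu)-b_t(y,\pi))+\eta|g_t(x,\mu)-g_t(y,\pi)|^2\le L(|x-y|^2+W^2(\mu,\pi))$.
- **(A7)** $|b_t(x,\mu)-b_t(y,\pi)|^2\le L((1+|x|+|y|)^\chi|x-y|^2+W^2(\mu,\pi))$.
- **(A8)** $|a_t(x,\mu)-a_s(x,\mu)|^2\le L|t-s|$.
- **(A9)** $\sup_t\mathbb E|a_t(0,\delta_0)|^2<\infty$.

About the tamed coefficients we assume only:

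- **(T)** $|b^n_t(x,\mu)|\le Ln^{1/2}(K^n_t+|x|+|\mu|)$, where $K^n_t\ge0$ and $\sup_{n,t}\mathbb E(K^n_t)^{p_0}<\infty$.

Throughout, $C$ depends only on $T,L,\eta,\chi,p_0$ and the moment bounds in these hypotheses. In particular it does not depend on $n$ or $N$.

**Theorem 1.** *Assume* (A1), (A5)–(A9) *and* (T), *with $p_0>2+\chi/2$. Then*
$$\max_i\sup_{t\le T}\mathbb E|X^i_t-Y^i_t|^2\le C\,(n^{-\alpha}+\Delta),\qquad \alpha=\min\Big\{1,\frac{2p_0-\chi-4}{\chi}\Big\}.$$

The main theorem of [1] is its Theorem 4.1. It assumes $p_0>4$, (A1), (A5)–(A9), a further coercivity condition (A2), and three conditions on the scheme:

- (B1) is (A5) for the tamed coefficients.
- (B2) is a list of growth bounds on $b^n,\sigma^n,\gamma^n$. It includes (T) with $n^{1/4}$ in place of $n^{1/2}$.
- (B3) says that $\Delta\le K_\epsilon n^{-2/(2+\epsilon)}$ for every $\epsilon>0$, uniformly in $N$.

**Corollary 2** ([1, Theorem 4.1]). *Under these assumptions, for every $\epsilon>0$ with $p_0\ge\chi(2+\epsilon)/\epsilon$,*
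$$\max_i\sup_{t\le T}\mathbb E|X^i_t-Y^i_t|^2\le Kn^{-2/(2+\epsilon)},$$
*where $K$ does not depend on $n$ or $N$.*

*Proof.* We have $2p_0-\chi-4>p_0-\chi\ge2\chi/\epsilon$. So Theorem 1 applies, with $\alpha\ge\min\{1,2/\epsilon\}\ge2/(2+\epsilon)$. Now use (B3). ∎

## 2. Previous work and what is new

Tamed schemes originate in [8]. They were extended to Lévy noise in [5], and to superlinear jump coefficients with finite $\nu$ in [4].

The proof in [1] first bounds high conditional moments of the increments of $Y$, using martingale inequalities for jump integrals (Lemma 4.1 there). It then bounds $\mathbb E|Y_t|^{p_0}$ by balancing three Taylor remainders against the powers of $n$ in (B2) (Lemma 4.2). A second increment estimate (Corollary 4.1) and the error analysis follow.

Later work keeps this structure. Zhu, Zhao and Gan [10] remove (B1) for a class of schemes with finite $\nu$, by a new proof of moment bounds for the scheme. Biswas and Fontbona [3] and Ding, Wu and Zhang [6] treat related schemes without interaction, also through such bounds. All three lose an $\epsilon$ in the order.

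The idea of avoiding high moments of a scheme appears in Beyn, Isaak and Kruse [2], for the projected and split-step Euler methods. Their argument needs a stability estimate between two numerical trajectories. No such estimate is assumed in [1], where $a^n$ need not even be continuous.

**What is new** is a proof of the general theorem in which the three estimates on $Y$ above are not needed at all. It rests on two observations.

1. Either $Y$ is at most comparable to $X$, and the moments of $X$ control it, or $Y$ is comparable to the error, and Grönwall's lemma absorbs it.
2. The time regularity of $X$ that we need follows from Hölder's inequality and a telescoping sum.

The result is also stronger. Theorem 1 drops (A2), (B1), and all of (B2) except a weakened drift bound. The squared error is $O(n^{-1}+\Delta)$ as soon as $p_0\ge\chi+2$, whereas [1] needs $p_0\to\infty$ to approach this rate.

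The proof covers the whole stated range of Corollary 2. This includes $\chi<p_0<\chi+2$, where every admissible $\epsilon$ has $2+\epsilon>p_0$, so that the increment estimate used in [1] does not apply.

Three devices below are classical. Applying monotonicity at the frozen point of the scheme follows Krylov [9]. Lemma 4(b) uses the usual energy identity for processes of finite variation, and Lemma 4(c) uses a Bregman divergence.

## 3. The exact solution

We use two elementary facts without comment. If $\mu$ and $\pi$ are the empirical measures of $(x_j)$ and $(y_j)$, then
$$W^2(\mu,\pi)\le \frac1N\sum_j|x_j-y_j|^2,\qquad |\mu|^{p_0}\le \frac1N\sum_j|x_j|^{p_0}.$$
The first lemma is the standard moment bound.

**Lemma 3.** *If $p_0>2$ and* (A1), (A5) *hold, then $\mathbb E|X^i_\tau|^{p_0}\le C$ for every $i$ and every stopping time $\tau\le T$.*

*Proof.* The Hessian of $|x|^{p_0}$ has operator norm at most $p_0(p_0-1)|x|^{p_0-2}$. Apply Itô's formula, and Taylor's formula to the jump term, whose compensator is finite by (A5). This gives
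$$|X^i_t|^{p_0}\le|x^i_0|^{p_0}+\frac{p_0}2\int_0^t\Gamma_s(X^i_s,\mu_s)\,ds+\text{a local martingale}.$$
Choose stopping times $\tau_m\uparrow\infty$ that localize these $N$ local martingales and satisfy $\max_j|X^j_s|\le m$ for $s<\tau_m$. Put $f(s)=\max_j\mathbb E[|X^j_s|^{p_0};s<\tau_m]\le m^{p_0}$. By (A5), for each stopping time $\tau\le t$,
$$\mathbb E|X^i_{\tau\wedge\tau_m}|^{p_0}\le C+C\int_0^tf(s)\,ds .$$
With $\tau=t$, Grönwall's lemma gives $f\le C$. Insert this bound and let $m\to\infty$, using Fatou's lemma. ∎

Now assume the hypotheses of Theorem 1 and put
$$q=2+\chi/2,\qquad p=\min\{p_0,\chi+2\},\qquad \ell=p/(q-1).$$
Then
$$p=q+\alpha(q-2),\qquad 1<\ell\le2,\qquad 1/p+1/\ell\le1. \tag{1}$$
Taking $(y,\pi)=(0,\delta_0)$ in (A7) and (A6) gives
$$|b_t(x,\mu)|\le|b_t(0,\delta_0)|+C\big((1+|x|)^{q-1}+|\mu|\big), \tag{2}$$
$$|g_t(x,\mu)|^2\le C\big(|a_t(0,\delta_0)|^2+|x|^2+|\mu|^2+|x|\,|b_t(x,\mu)|\big). \tag{3}$$
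Fix a particle $i$, drop its index, and write $(B_t,G_t)=a_t(X_t,\mu_t)$. Lemma 3, (A9) and (1)–(3) give the following bounds on Lebesgue norms over $\Omega$:
$$\|X_t\|_p+\|B_t\|_\ell+\|G_t\|_2\le C. \tag{4}$$
In particular the martingale part of $X$ is square integrable. Finally, put
$$Q_s=(1+|X_s|+|X_\kappa|)^{q-2}\,|X_s-X_\kappa|^2 .$$

**Lemma 4.** *Let $0\le s\le t\le T$ with $t-s\le h$. Then:*

(a) *$|\mathbb E\,\xi\cdot(X_t-X_s)|\le C\|\xi\|_\ell\,h^\alpha$ for every $\mathscr F_s$-measurable $\xi\in L^\ell$;*

(b) *$\mathbb E\big|\int_s^tB_r\,dr\big|^2\le Ch^{1+\alpha}$;*

(c) *$\mathbb E\int_0^TQ_r\,dr\le Ch^\alpha$.*

*Proof.* (a) Let
$$J=\mathbb E[X_t-X_s\mid\mathscr F_s]=\mathbb E\Big[\int_s^tB_r\,dr\Bigm|\mathscr F_s\Big].$$
By (4), $\|J\|_p\le C$ and $\|J\|_\ell\le Ch$. By (1), $\frac1\ell+\frac\alpha\ell+\frac{1-\alpha}p=1$. Hölder's inequality therefore gives
$$|\mathbb E\,\xi\cdot(X_t-X_s)|=|\mathbb E\,\xi\cdot J|\le\|\xi\|_\ell\,\|J\|_\ell^{\alpha}\,\|J\|_p^{1-\alpha}\le C\|\xi\|_\ell\,h^\alpha .$$

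(b) Suppose first that $\int_0^T|B_r|\,dr$ is bounded. By Fubini's theorem, conditioning on $\mathscr F_r$, and (a),
$$\mathbb E\Big|\int_s^tB_r\,dr\Big|^2=2\int_s^t\mathbb E\Big[B_r\cdot\int_r^tB_v\,dv\Big]dr=2\int_s^t\mathbb E\,B_r\cdot(X_t-X_r)\,dr\le Ch^{1+\alpha}.$$
In general, stop $X$ when $\int_0^\cdot|B_r|\,dr$ reaches $m$. By Lemma 3 the stopped process satisfies (4), and hence (a), uniformly in $m$. Let $m\to\infty$ and use Fatou's lemma.

(c) Let $V(x)=(1+|x|^2)^{q/2}$ and
$$\Phi(x,y)=V(x)-V(y)-\nabla V(y)\cdot(x-y).$$
We have $\nabla^2V(x)\ge q(1+|x|^2)^{q/2-1}\mathrm{Id}$. On the quarter of the segment $[x,y]$ nearest its endpoint of larger norm, every point has norm at least $\frac12\max(|x|,|y|)$. Taylor's formula thus gives
$$(1+|x|+|y|)^{q-2}|x-y|^2\le C\,\Phi(x,y).$$
Put $\varphi(t)=\mathbb EV(X_t)\in[0,C]$. Since $\|\nabla V(X_s)\|_\ell\le C$, part (a) gives
$$0\le\mathbb E\,\Phi(X_t,X_s)\le\varphi(t)-\varphi(s)+Ch^\alpha .$$
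For $r\in[t_k,t_{k+1})$, add this inequality for the intervals $[t_k,r]$ and $[r,t_{k+1}]$. It follows that
$$\mathbb EQ_r\le C\big(\varphi(t_{k+1})-\varphi(t_k)+Ch^\alpha\big).$$
The integral over the step is at most $h$ times the right side. The sum over $k$ telescopes and is at most $Ch\varphi(T)+Ch^\alpha\le Ch^\alpha$. ∎

## 4. Proof of Theorem 1

We may assume $\Delta<\infty$. Put
$$e^j=X^j-Y^j,\qquad u(t)=\max_j\mathbb E|e^j_t|^2,\qquad \bar Q_s=\frac1N\sum_jQ^j_s .$$
Fix a particle and a step $[t_k,t_{k+1}]$. Write $\kappa=t_k$ and $(\bar B,\bar G)=a^n_\kappa(Y_\kappa,\pi_\kappa)$. The defect $D$ is constant in time on the step, and it lies in $L^2$ because $\Delta<\infty$.

By induction on $k$, the scheme is square integrable. Indeed, suppose all $Y^j_\kappa$ are in $L^2$. Then $\bar B\in L^2$ by (T), so $b_\kappa(Y_\kappa,\pi_\kappa)\in L^2$. By (3), $g_\kappa(Y_\kappa,\pi_\kappa)\in L^2$, so $\bar G\in L^2$. Hence $Y_t\in L^2$ throughout the step.

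**Step 1: the tamed drift.** We claim that
$$h\,\mathbb E|\bar B|^2\le C\big(u(\kappa)+\mathbb E|D|^2+h^\alpha\big). \tag{5}$$
Let
$$R=1+K^n_\kappa+|X_\kappa|+|\mu_\kappa|,\qquad S=|e_\kappa|+W(\mu_\kappa,\pi_\kappa).$$
Then $\mathbb ER^p\le C$ and $\mathbb ES^2\le4u(\kappa)$. By (T), $h|\bar B|^2\le L^2(R+S)^2$.

If $S>R$, this is at most $4L^2S^2$. If $S\le R$, it is at most $4L^2R^2$, and (2) also gives $|\bar B|\le|D|+|b_\kappa(0,\delta_0)|+CR^{q-1}$. In both cases
$$h|\bar B|^2\le C\big(S^2+|D|^2+h|b_\kappa(0,\delta_0)|^2+\min\{R^2,hR^{2q-2}\}\big).$$
By (1) and $\alpha\le1$,
$$\min\{R^2,hR^{2q-2}\}\le(R^2)^{1-\alpha}(hR^{2q-2})^\alpha=h^\alpha R^{2+2\alpha(q-2)}\le h^\alpha R^p .$$
Taking expectations proves (5).

**Step 2: expand the square.** For $t$ in the step,
$$e_t=e_\kappa+A+\int_\kappa^t(G_s-\bar G)\,d\zeta_s,\qquad A=\int_\kappa^t(B_s-\bar B)\,ds,$$
with left limits understood in the stochastic integral. That integral is orthogonal to $e_\kappa$. The inequality $|x+y|^2\le\sqrt\eta\,|x|^2+C|y|^2$ and the Itô isometry give
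$$\mathbb E|e_t|^2\le\mathbb E|e_\kappa|^2+\mathbb E\int_\kappa^t\Big(2e_\kappa\cdot(B_s-\bar B)+\sqrt\eta\,|G_s-\bar G|^2\Big)ds+C\,\mathbb E|A|^2. \tag{6}$$
By Lemma 4(b),
$$\mathbb E|A|^2\le Ch^{1+\alpha}+2(t-\kappa)\,h\,\mathbb E|\bar B|^2. \tag{7}$$

**Step 3: monotonicity.** Write $e_\kappa=\hat e_s-I_s$, where $\hat e_s=X_s-Y_\kappa$ and $I_s=X_s-X_\kappa$. By (A8),
$$(B_s-\bar B,\ G_s-\bar G)=\big[a_s(X_s,\mu_s)-a_s(Y_\kappa,\pi_\kappa)\big]+\rho_s,\qquad|\rho_s|\le|D|+\sqrt{Lh}.$$
Apply (A6) to the bracket, and use the remaining factor $\sqrt\eta$ in Young's inequality for $\rho_s$. This gives
$$2\hat e_s\cdot(B_s-\bar B)+\sqrt\eta\,|G_s-\bar G|^2\le C\big(|\hat e_s|^2+W^2(\mu_s,\pi_\kappa)+|\rho_s|^2\big). \tag{8}$$
Since $|\hat e^j_s|^2\le2|e^j_\kappa|^2+2Q^j_s$, the right side has expectation at most
$$C\big(u(\kappa)+h+\mathbb E[Q_s+\bar Q_s+|D|^2]\big).$$

The integrand in (6) is the left side of (8) minus $2I_s\cdot(B_s-\bar B)$. Split $B_s-\bar B$ as $(B_s-B_\kappa)+B_\kappa-\bar B$. The three resulting terms satisfy
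$$|I_s\cdot(B_s-B_\kappa)|\le C(Q_s+\bar Q_s+h)\qquad\text{by (A7) and (A8)},$$
$$|\mathbb E\,I_s\cdot B_\kappa|\le Ch^\alpha\qquad\text{by Lemma 4(a)},$$
$$|\mathbb E\,I_s\cdot\bar B|=\Big|\mathbb E\,\bar B\cdot\int_\kappa^sB_r\,dr\Big|\le h\,\mathbb E|\bar B|^2+Ch^\alpha\qquad\text{by Lemma 4(b)}.$$

**Step 4: sum.** Insert these bounds, (7) and (5) into (6):
$$\mathbb E|e_t|^2\le\mathbb E|e_\kappa|^2+Ch^{1+\alpha}+C\int_\kappa^t\big(u(\kappa)+\mathbb E[Q_s+\bar Q_s+|D_s|^2]\big)ds .$$
Sum over the steps, using $e_0=0$ and Lemma 4(c). Then take the maximum over the particles:
$$u(t)\le C(h^\alpha+\Delta)+C\int_0^tu(\kappa(s))\,ds .$$
The discrete Grönwall lemma gives $u(t_k)\le C(h^\alpha+\Delta)$ for all $k$. The last display then gives the same bound for every $t\le T$. ∎

## 5. Two complements

Theorem 1 and Corollary 2 are now proved, and neither depends on this section.

### 5.1 An explicit taming

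Condition (B3) is a hypothesis of the theorem in [1]. In the examples there, it is checked using high moments of $Y$. For the taming factor of [1, §5.1] these moments can also be avoided, at the price of a larger $p_0$.

**Proposition 5.** *Assume* (A1), (A5)–(A8), *$|a_t(0,\delta_0)|\le L$ and $p_0\ge(\chi+1)(\chi+2)$. Let $a^n=\lambda a$, where $\lambda(x)=(1+n^{-1/2}|x|^\chi)^{-1}$. Then*
$$\max_i\sup_{t\le T}\mathbb E|X^i_t-Y^i_t|^2\le C/n .$$

*Proof.* Here $\alpha=1$. By (2) and (3), $|a_t(x,\mu)|\le C((1+|x|)^{q-1}+|\mu|)$. Hence $|a^n_t(x,\mu)|\le Cn^{1/2}(1+|x|+|\mu|)$, which gives (T) and square integrability of the scheme. Since $|b^n|\le|b|$, (5) holds without the term in $D$.

The only other use of $D$ was in (8). With $\lambda=\lambda(Y_\kappa)$, write instead
$$(B_s-\bar B,\ G_s-\bar G)=\lambda\big[a_s(X_s,\mu_s)-a_s(Y_\kappa,\pi_\kappa)\big]+\rho_s .$$
Because $\lambda^2\le\lambda\le1$, (8) holds with this $\rho_s$. Put $U=|a_s(X_s,\mu_s)|+|X_s|$. Then $|\rho_s|\le(1-\lambda)U+\sqrt{Lh}$.

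Either $U\le|\hat e_s|$, or $|Y_\kappa|\le2U$ and so $1-\lambda\le h^{1/2}(2U)^\chi$. Thus
$$|\rho_s|^2\le C\big(|\hat e_s|^2+h+hU^{2\chi+2}\big).$$
Lemma 3 gives $\mathbb EU^{2\chi+2}\le C$, since $(q-1)(2\chi+2)\le p_0$. Steps 2–4 now apply without the terms in $D$. ∎

### 5.2 Convergence when no $\epsilon$ is admissible

Theorem 4.1 of [1] also says that the scheme converges in mean square. This is deduced there from the rate, which requires $p_0>\chi$. For completeness we show that, under the hypotheses of [1], convergence holds for each fixed $N$ and every $\chi$.

Regard $X$ and $Y$ as processes in $\mathbb R^{dN}$ with coefficients $a_s(x)$ and $a_s^n(x)$. Use the norm $|x|^2=N^{-1}\sum_j|x^j|^2$, which dominates $W$. Put $m(s)=1+\mathbb E|Y_\kappa|^2$. The bounds in (B2) give
$$\mathbb E|\bar B|^2\le Cn^{1/2}m(s),\qquad\mathbb E|\bar G|^2\le Cn^{1/3}m(s),\qquad\text{hence}\qquad\mathbb E|Y_s-Y_\kappa|^2\le Ch^{2/3}m(s).$$
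Inequality (8) holds with any point $x$ in place of $X_s$. Replacing $Y_\kappa$ by $Y_s$ in it, we get for $|x|\le R$
$$2(x-Y_s)\cdot(b_s(x)-\bar B)+\sqrt\eta\,|g_s(x)-\bar G|^2\le C|x-Y_s|^2+F^R_s, \tag{9}$$
where
$$F^R_s=C\Big(|D_s|^2+h+|Y_s-Y_\kappa|^2+|Y_s-Y_\kappa|\big(|\bar B|+\sup_{|x|\le R}|b_s(x)|\big)\Big).$$
By Cauchy–Schwarz and (2), $\mathbb EF^R_s\le C\,\mathbb E|D_s|^2+C_{R,N}\,h^{1/12}m(s)$.

At $x=0$, (9) bounds the Itô drift of $|Y|^2$:
$$2Y_s\cdot\bar B+|\bar G|^2\le C\big(|Y_s|^2+|a_s(0)|^2\big)+F^0_s. \tag{10}$$
Grönwall's lemma bounds $m$ uniformly in $n$. By (B3), $\mathbb E\int_0^TF^R_s\,ds\to0$ as $n\to\infty$.

Let $\tau=\inf\{t:|X_t|>R\}\wedge T$. Before $\tau$, (9) at $x=X_s$ bounds the Itô drift of $|e|^2$, so Grönwall's lemma gives $\sup_t\mathbb E|e_{t\wedge\tau}|^2\to0$. After $\tau$, apply (10) and Grönwall's lemma to $\mathbb E[|Y_t|^2;\tau<t]$, using $|Y_\tau|\le|X_\tau|+|e_\tau|$. Together these give
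$$\limsup_{n\to\infty}\sup_t\mathbb E|e_t|^2\le C\sup_t\mathbb E\Big[|X_t|^2+|X_\tau|^2+\int_0^T|a_s(0)|^2ds\,;\ \tau<T\Big],$$
with $C$ independent of $R$. As $R\to\infty$ we have $\mathbb P(\tau<T)\to0$. The right side therefore tends to $0$, by Lemma 3 and (A9). ∎

## References

1. Neelima, S. Biswas, C. Kumar, G. dos Reis, C. Reisinger, *Well-posedness and tamed Euler schemes for McKean–Vlasov equations driven by Lévy noise*, arXiv:2010.08585 (2020).
2. W.-J. Beyn, E. Isaak, R. Kruse, *Stochastic C-stability and B-consistency of explicit and implicit Euler-type schemes*, arXiv:1411.6961 (2014).
3. S. Biswas, J. Fontbona, *An explicit Euler-type scheme for Lévy-driven SDEs with superlinear and time-irregular coefficients*, arXiv:2510.18222 (2025).
4. Z. Chen, S. Gan, X. Wang, *Mean-square approximations of Lévy noise driven SDEs with super-linearly growing diffusion and jump coefficients*, arXiv:1812.03069 (2018).
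5. K. Dareiotis, C. Kumar, S. Sabanis, *On tamed Euler approximations of SDEs driven by Lévy noise with applications to delay equations*, arXiv:1403.0498 (2014).
6. Y. Ding, S. Wu, Y. Zhang, *Strong convergence and temporal-spatial regularity for tamed Euler approximations of Lévy-driven SDEs*, arXiv:2604.24319 (2026).
7. I. Gyöngy, N. V. Krylov, *On stochastic equations with respect to semimartingales I*, Stochastics 4 (1980), 1–21.
8. M. Hutzenthaler, A. Jentzen, P. E. Kloeden, *Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients*, Ann. Appl. Probab. 22 (2012), 1611–1641.
9. N. V. Krylov, *A simple proof of the existence of a solution to the Itô equation with monotone coefficients*, Theory Probab. Appl. 35 (1990), 583–587.
10. J. Zhu, Y. Zhao, S. Gan, *Euler-type methods for Lévy-driven McKean–Vlasov SDEs with super-linear coefficients: mean-square error analysis*, arXiv:2509.09302 (2025).
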